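\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\MI}{\mathbf I}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Efficient estimation for SDEs with Hermite processes]{Efficient parameter estimation for SDEs driven by Rosenblatt and higher-order Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

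\begin{abstract}
We consider a non-linear SDE with additive Hermite noise of any order $q\ge2$, observed at $N$ equidistant times in a fixed interval. We construct a joint estimator of the Hurst index $H$, the noise intensity and the drift parameter which is asymptotically mixed normal at the optimal rates $\sqrt N$, $\sqrt N/\log N$ and $N^{H-1/2}$. We identify the Fisher information and prove that, for every $H\in(1/2,1)$, no regular estimator has a smaller conditional asymptotic variance. When $H$ is known, we also obtain the exact local asymptotic minimax risk over all estimators.
\end{abstract}

\maketitle

\section{Introduction}

Hermite processes are the self-similar limits of non-linear functionals of strongly dependent Gaussian sequences \cite{DM,Taq}. Order one gives the fractional Brownian motion, and order two gives the Rosenblatt process. In the Gaussian case, efficient high-frequency estimation of the Hurst index and the scale is well understood \cite{BF}, while the Girsanov theorem \cite{DU} prevents consistent estimation of a drift on a bounded time interval.

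For higher orders, the likelihood has no usable closed form. Quadratic variations give estimators of the Hurst index with slow rates and Rosenblatt limits \cite{TV,CTV}. Asymptotically normal estimators based on sparse families of increments or wavelet coefficients are found in \cite{AT,LT}, and drift estimation over a growing time horizon is treated in \cite{NT}.

The closest earlier work is that of \v Coupek, K\v r\'i\v z and Maslowski \cite{CKM}, who discovered that Rosenblatt noise allows the drift to be identified on a bounded interval. Their drift estimators have almost sure errors $o(N^{-a})$ for
\[
a<\min\{H-\tfrac12,\,1-H\}\qquad\text{and}\qquad a<(1-H)\min\{2H-1,\,\tfrac12\},
\]
when the Hurst index $H$ and the noise intensity are known and unknown, respectively. They leave open the limit laws of these estimators and the case of higher orders. The sequel \cite{CK} covers all orders, but estimates only the parameters of the noise.

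Here we determine the best rates and the best constants for all three parameters of the equation
\begin{equation}\label{SDE}
dX(t)=\lambda f(X(t))\,dt+\sigma\,dZ^H(t),\qquad X(0)=X_0,\quad t\in[0,1],
\end{equation}
given the data $\{X(i/N):0\le i\le N\}$. We assume that
\begin{itemize}
\item $Z^H$ is a standard Hermite process of known order $q\ge2$, and $X_0\in\R$ is known;
\item the parameter is $\theta=(H,\sigma,\lambda)\in(1/2,1)\times(0,\infty)\times\Lambda$, where $\Lambda$ is an open interval;
\item $f$ is known, locally Lipschitz, and not identically zero on any interval;
\item the solution does not explode, as is the case if $\lambda f$ satisfies the Lyapunov condition of \cite{CKM}.
\end{itemize}
The lower bounds also require $f\in C^2$. For the drift, the outcome is an estimator for which $N^{H-1/2}(\hat\lambda_N-\lambda)$ is asymptotically mixed normal with conditional variance
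\begin{equation}\label{var}
\frac{\sigma^2}{\I_{33}\int_0^1f(X(t))^2dt-\I_*\big(\int_0^1f(X(t))\,dt\big)^2}.
\end{equation}
The constants $0\le\I_*<\I_{33}$ depend only on $H$ and $q$. No regular estimator has a smaller variance. The term with $\I_*$ is the price of not knowing $H$ and $\sigma$, and it disappears if they are known.

Section~\ref{sec:pre} collects the Gaussian tools. Section~\ref{sec:pure} deals with the scaled and drifted Hermite process. There we show that the Fisher information per observation converges to a positive definite matrix $\I$ and that the score can be approximated by sums of local statistics. Section~\ref{sec:sde} contains the main results: the estimators in Theorem~\ref{thm:est} and the matching lower bounds in Theorem~\ref{thm:low}. Remark~\ref{rem:open} says what remains open.

Several ideas are borrowed. Writing the score as a conditional expectation of a Skorokhod integral follows Gobet \cite{Gob}, and the reparametrization of the scale follows \cite{BF}. Superadditivity of Fisher information is classical for independent blocks; see, e.g., \cite{Car}. Negative moments of Malliavin derivatives of Hermite processes are established in \cite{LNNT,Mol}; we need a version localized in time, which we prove directly.

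\section{Preliminaries}\label{sec:pre}

Put $\alpha=2(1-H)/q$. Constants $C$ are locally uniform in $\theta$. We use the standard notation $I_k$, $D$, $\delta$, $\|\cdot\|_{k,p}$ of Malliavin calculus \cite{Nua}, and write $D_uF=\langle DF,u\rangle$. Recall that $\|\delta(U)\|_{j-1,2}\le C\|U\|_{j,2}$. Mutual information is denoted by $\MI$; for its chain rule, its continuity along increasing $\sigma$-fields and Pinsker's inequality, see \cite{Gray}.

Let $W$ be an isonormal process over $\mathfrak H=L^2(\R\times(0,\infty))$. Fix an even, non-negative, non-zero $\psi\in C_c^\infty(-\frac12,\frac12)$ and put $k_x(y,r)=c_\alpha r^{-1-\alpha/2}\psi((x-y)/r)$. The constant is chosen so that
\begin{equation}\label{kernel}
\langle k_x,k_{x'}\rangle=c_\alpha^2\int_0^\infty r^{-1-\alpha}(\psi*\psi)\Big(\frac{x-x'}r\Big)dr=|x-x'|^{-\alpha}.
\end{equation}
With $k(\varphi)=\int\varphi(x)k_x\,dx$, the field $\xi(\varphi)=W(k(\varphi))$ is a fractional Gaussian noise. Its Wick powers are $\int\varphi\,\wick{\xi^j}=I_j(\int\varphi(x)k_x^{\otimes j}dx)$, $j\le q$. The Hermite process and its increments are
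\[
Z(t)=Z^H(t)=\kappa\int_0^t\wick{\xi^q}\quad(t\in\R),\qquad \kappa^2=\frac{H(2H-1)}{q!},\qquad Y_i=Z(i)-Z(i-1).
\]
Let $\X_O$ be the $\sigma$-field generated by $\xi$ on an open set $O$. Then $Y_i$ is $\X_{(i-1,i)}$-measurable.

For two Hurst indices, $\langle k^H_x,k^{H'}_{x'}\rangle=c(H,H')|x-x'|^{-(\alpha+\alpha')/2}$ with $c$ smooth. Hence the above integrals are smooth in $H$ in $L^2$, and therefore in every $\mathbb D^{k,p}$.

Let $J_H\phi=k(\varphi)$, where $\hat\varphi(\omega)$ is the multiple of $|\omega|^{1-\alpha}\hat\phi(\omega)$ for which $\langle J_H\phi,k_x\rangle=\phi(x)$. Translating $W$ by $J_H\phi$ turns $\xi$ into $\xi+\phi$, and Wick powers then expand by the binomial formula. We have
\[
\langle J_H\phi,J_{H'}\phi\rangle=c'(H,H')\int|\omega|^{1-(\alpha+\alpha')/2}|\hat\phi(\omega)|^2d\omega
\]
with $c'$ smooth. Thus $J_H:W^{1,2}(\R)\to\mathfrak H$ is bounded and norm-continuous in $H$. In particular, for a bounded interval $O$,
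\begin{equation}\label{dual}
\Big|\int\varphi w\Big|\le C\|w\|_{W^{1,2}(O)}\|\xi(\varphi)\|_2,\qquad\varphi\in C_c^\infty(O).
\end{equation}

The first lemma allows us to move each increment without disturbing the others.

\begin{Lemma}\label{lem:u}
There are $\mathfrak H$-valued random variables $u_i=u_i^H$ such that $D_{u_i}Y_i=1$, and $D_{u_i}F=0$ whenever $F\in\mathbb D^{1,2}$ depends only on $\xi$ outside $[i-1,i]$. Moreover,
\begin{equation}\label{bessel}
\Big\|\sum_ic_iu_i\Big\|_{j,2}^2\le C\sum_i\|c_i\|_{j,4}^2,\qquad j=1,2.
\end{equation}
For $u_i^{H'}-u_i^H$ in place of $u_i$, the same holds with a constant that tends to zero as $H'\to H$.
\end{Lemma}

\begin{proof}
Take non-negative, non-zero $\phi_1,\dots,\phi_m\in C_c^\infty(0,1)$ with disjoint supports, and put
\[
G_k=D_{J_H\phi_k}Y_1=q\kappa\int\phi_k\wick{\xi^{q-1}}.
\]
Write $W=W^\perp+\sum_ks_kJ_H\phi_k$, where $(s_k)$ is a non-degenerate Gaussian vector independent of $W^\perp$. Given $W^\perp$, the variable $G_k$ is a polynomial in $s_k$ alone, of degree $q-1$, with deterministic leading coefficient $q\kappa\int\phi_k^q>0$. The set where its modulus is at most $\eps$ has length at most $C\eps^{1/(q-1)}$. Hence $\PP(|G|\le\eps)\le C\eps^{m/(q-1)}$.

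Fix a large $p$, say $p=100$. For $m$ large, the variables $G_k/|G|^2$ are therefore locally bounded and continuous in $H$ in $\mathbb D^{2,p}$. Put $u_1=\sum_kG_k|G|^{-2}J_H\phi_k$, and define $u_i$ by translation. The identities follow from $\langle J_H\phi,k_x\rangle=\phi(x)$. The translates of the $\phi_k$ are orthogonal in $W^{1,2}(\R)$, so the bounds follow from the properties of $J_H$ and H\"older's inequality.
\end{proof}

\begin{Lemma}\label{lem:ibp}
Let $(F_s)_{s\in[0,1]}$ be a $C^1$ curve in $L^2(\Omega;\R^N)$, with $F_s\in\mathbb D^{1,2}$, $\partial_sF_s=D_{U_s}F_s$ and $\sup_s\|U_s\|_{2,2}<\infty$. For every Borel $\Psi$ with $|\Psi|\le1$,
\begin{gather}
\E\Psi(F_1)-\E\Psi(F_0)=\int_0^1\E[\Psi(F_s)\delta(U_s)]\,ds,\label{ibp1}\\
\big|\E\Psi(F_1)-\E\Psi(F_0)-\E[\Psi(F_0)\delta(U_0)]\big|\le C\sup_s\big(\|U_s\|_{2,2}^2+\|U_s-U_0\|_{1,2}\big).\label{ibp2}
\end{gather}
\end{Lemma}

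\begin{proof}
For $\Psi\in C_b^1$ and bounded $V\in\mathbb D^{1,2}$, duality gives
\[
\partial_s\E[V\Psi(F_s)]=\E[\Psi(F_s)(V\delta(U_s)-D_{U_s}V)].
\]
The integrated identity extends to all $V\in\mathbb D^{1,2}$ and all bounded Borel $\Psi$. Take first $V=1$ and then $V=\delta(U_0)$.
\end{proof}

The next two lemmas describe the dependence between separated parts of $\xi$.

\begin{Lemma}\label{lem:mi}
For $n,r>0$, the conditional expectation from $L^2(\X_{(-n,0)})$ to $L^2(\X_{(r,\infty)})$ is compact, and $\MI(\X_{(-n,0)};\X_{(r,\infty)})<\infty$. Moreover, $\MI(\X_{(-\infty,0)};\X_{(1,\infty)}\mid\X_{(2,\infty)})<\infty$.
\end{Lemma}

\begin{proof}
Suppose that the correlation operator of two Gaussian spaces is Hilbert--Schmidt with norm less than one. Their mutual information is then $-\frac12\sum\log(1-\rho_j^2)<\infty$, where the $\rho_j$ are its singular values. The conditional expectation acts on the chaoses by the tensor powers of this operator, so it is compact.

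Let $d=(1-\alpha)/2$, and let $\mathsf I_\pm\varphi(s)=\Gamma(d)^{-1}\int\varphi(x)(\pm(s-x))_+^{d-1}dx$ be the fractional integrals \cite{SKM}. Up to a constant, $\xi(\varphi)\mapsto\mathsf I_-\varphi$ is an isometry into $L^2(\R)$. Comparing Fourier multipliers gives $\mathsf I_-=\mathsf U\mathsf I_+$, where $\mathsf U=\cos\pi d+\mathsf H\sin\pi d$ is unitary and $\mathsf H$ is the Hilbert transform, with a suitable sign. The Gaussian spaces of $(-\infty,0)$ and $(r,\infty)$ thus become $E_-=L^2(-\infty,0)$ and $E_r=\mathsf UL^2(r,\infty)$. Their correlation operator has kernel $\pm\sin(\pi d)/(\pi(x-y))$, $x<0$, $y>r$, and norm at most $\sin\pi d<1$.

On the Gaussian space of $(-n,0)$, this operator is $\xi(\varphi)\mapsto c\mathbf 1_{(r,\infty)}\mathsf I_+\varphi$. By \eqref{dual}, its squared Hilbert--Schmidt norm is at most $C\int_r^\infty s^{2d-2}ds<\infty$.

The conditional information in the lemma is the information between $E=\mathsf UL^2(1,2)$ and $E_-+E_2$, because $E_1=E\oplus E_2$. For $w\in E$, $a\in E_-$ and $b\in E_2$, we have
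\[
\|a+b\|\ge\|a\|\cos\pi d,\qquad\|w-b-a\|\ge\|w-b\|\cos\pi d\ge\|w\|\cos\pi d.
\]
By the second inequality, the correlation operator has norm less than one. By the first, the projection of $w$ on $E_-+E_2$ has norm at most $1/\cos\pi d$ times that of its projection on $E_-$. It remains to note that $\int_1^2\int_{-\infty}^0(x-y)^{-2}dx\,dy<\infty$.
\end{proof}

Let $\mathfrak K$ be the closure of $\{k(\varphi):\varphi\in C_c^\infty(0,m)\}$. By \eqref{dual}, there is $\mathsf e\in\mathfrak K$ with $\langle\mathsf e,k(\varphi)\rangle=\int\varphi$. For $\Phi=\sum_kI_k(\Phi_k)\in L^2(\X_{(0,m)})$, put
\[
a_k(\Phi)=\langle\Phi_k,\mathsf e^{\otimes k}\rangle.
\]
This is the coefficient of $c^k$ in $\E\Phi(\xi+c)$, so it does not depend on the choice of $m$. Write $T^t$ for translation in time, and $\Phi^R$ for the conditional expectation of $\Phi$ given $W$ on $\{r\le R\}$.

\begin{Lemma}\label{lem:cov}
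Let $\Phi,\Psi\in L^2(\X_{(0,m)})$ have norm at most one, and let $t\ge2m$. Then $|\Cov(\Phi,T^t\Psi)|\le Ct^{-\alpha}$. If $a_k(\Phi)=0$ for $k\le K$, where $K>1/\alpha$, the bound improves to $Ct^{-1-\alpha}$. Both bounds hold for $\Phi^R$ and $\Psi^R$, uniformly in $R$.
\end{Lemma}

\begin{proof}
Let $\rho(x-x')$ be the integral \eqref{kernel} restricted to $r\le R$, where $R\le\infty$. Then $|\rho^{(j)}(x)|\le C_j|x|^{-\alpha-j}$. The covariance equals $\sum_{k\ge1}k!\langle\Phi_k,\mathsf K^{\otimes k}\Psi_k\rangle$, where $\mathsf K$ is the contraction on $\mathfrak K$ with kernel $\rho(t+y-x)$. By \eqref{dual}, a kernel in $C^2([0,m]^2)$ defines an operator on $\mathfrak K$ whose norm is at most a constant times its $C^2$ norm. Hence
\[
\|\mathsf K\|\le Ct^{-\alpha},\qquad\|\mathsf K-\rho(t)\,\mathsf e\otimes\mathsf e\|\le Ct^{-1-\alpha}.
\]
The first estimate gives the first claim. For the second claim, use the second estimate when $k\le K$, and $\|\mathsf K\|^k\le Ct^{-(K+1)\alpha}$ when $k>K$.
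\end{proof}

\section{Scaled and drifted Hermite process}\label{sec:pure}

In this section, the observations are $\e^\tau(Y_i^H+\mu)$, $i\le n$, and the parameters $(H,\tau,\mu)$ vary near $(H,0,0)$.

\subsection{Local statistics}
Let $\C$ be the space of smooth functions of finitely many variables, all of whose derivatives have polynomial growth. For $g\in\C$, put $g_i=g(Y_i,Y_{i+1},\dots)$ and $a_k(g)=a_k(g_1)$, and define the row vector
\[
A(g)=\nabla_{(H,\tau,\mu)}\,\E g\big(\e^\tau(Y^H+\mu)\big)\big|_{\tau=\mu=0}.
\]
Both $a_k(g)$ and $A(g)$ are smooth in $H$. For an integer $K>1/\alpha$, let
\[
\C_K=\C_K^H=\{g\in\C:a_0(g)=\dots=a_K(g)=0\}.
\]
By Lemma~\ref{lem:cov}, the series $\Sigma(g)=\sum_{i\in\mathbb Z}\Cov(g_0,g_i)$ converges absolutely for $g\in\C_K$. For $g\in\C_K^3$, both $A(g)$ and $\Sigma(g)$ are $3\times3$ matrices.

If $q$ is even, then $a_k$ vanishes on $\C$ for odd $k$, and we omit these functionals. The following lemma says that long memory can be removed without losing sensitivity to any parameter. It is here that $q\ge2$ is essential.

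\begin{Lemma}\label{lem:ind}
The three components of $A$ and the functionals $a_k$, $0\le k\le K$, are linearly independent on the polynomials.
\end{Lemma}

\begin{proof}
Suppose that $A(g)v=\sum_k\ell_ka_k(g)$ for all polynomials $g$, with $\ell_k=0$ for $k>K$. The choice $g=1$ gives $\ell_0=0$. For $g=Z(n)^p$, the diagram formula and scaling give
\[
\E g(\xi+c)=\sum_jb_{p,j}\,c^{pq-2j}n^{p-j\alpha}.
\]
Here $b_{p,j}$ is a sum of positive terms, indexed by the loopless multigraphs on $p$ vertices with $j$ edges and all degrees at most $q$. For $p\ge2$, such graphs exist for all $j\le pq/2$: use disjoint pairs of vertices, and one triangle if $p$ is odd.

For $p=1$, we get $v_3=\kappa\ell_q$. For $p=2$, since $2H=2-q\alpha$,
\[
2(v_1\log n+v_2)n^{2-q\alpha}=\sum_{j<q}b_{2,j}\ell_{2q-2j}n^{2-j\alpha}\qquad\text{for all }n.
\]
Hence $v_1=v_2=0$. For $p=3$, the left-hand side is now $3v_3n^{3-q\alpha}$, so $3v_3=b_{3,q}\ell_q$. The three graphs with an isolated vertex contribute $3\kappa$ to $b_{3,q}$. As $q\ge2$, there is also a connected graph, with edge multiplicities $1$ and $q-1$. Thus $b_{3,q}>3\kappa$, which forces $\ell_q=v_3=0$. Finally, general $p\ge2$ gives $\ell_{pq-2j}=0$ for all $j\le pq/2$.
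\end{proof}

\begin{Lemma}\label{lem:clt}
Let $H_N\to H$, and let $g^N\in(\C_K^{H_N})^3$ converge to $g$ within a finite-dimensional subspace of $\C^3$. Put $Z_N(t)=N^{-H_N}Z^{H_N}(Nt)$, and compute $g_i^N$ from $Y^{H_N}$. Then $\Sigma(g^N)\to\Sigma(g)$. Jointly with $Z_N\to Z^H$, the process $N^{-1/2}\sum_{i\le Nt}g_i^N$ converges in finite-dimensional distributions to an independent Brownian motion with covariance $\Sigma(g)$.
\end{Lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:cov} by dominated convergence. The sequences $(g_i^N)^R$ and $g_i^N-(g_i^N)^R$ are mutually orthogonal, so the covariances of the latter are dominated by a summable sequence. They tend to zero as $R\to\infty$, uniformly in $N$, because $g_1^N$ converges in $L^2$. We may therefore replace $g_i^N$ by $(g_i^N)^R$.

This sequence has a finite range of dependence, so the central limit theorem applies to it. It is also independent of $W$ on $\{r>R\}$. By scaling, $Z_N(t)$ differs by $o(1)$ in $L^2$ from its conditional expectation given that part of $W$.
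\end{proof}

Random weights are handled pathwise. Let $b\in C^\gamma[0,1]$ with $\gamma>1/2$, and let $b^l$ be its step approximation on the dyadic intervals of length $2^{-l}$. Telescoping gives
\begin{equation}\label{chain}
\Big|\frac1{\sqrt N}\sum_{i\le N}(b-b^l)\big(\tfrac{i-1}N\big)g_i\Big|\le\|b\|_{C^\gamma}\,\Xi_{N,l},\qquad
\Xi_{N,l}=\sum_{k\ge l}\sum_Q\frac{2^{-k\gamma}}{\sqrt N}\Big|\sum_{(i-1)/N\in Q}g_i\Big|,
\end{equation}
where $Q$ runs over the dyadic intervals of length $2^{-k-1}$. For $g\in\C_K$, the Cauchy--Schwarz inequality yields $\|\Xi_{N,l}\|_2\le C2^{-l(\gamma-1/2)}$.

\subsection{Fisher information}
Put $\dot Y_i=(\partial_HY_i,Y_i,1)^T$ and
\[
S_n=\E\Big[\sum_{i\le n}\delta(\dot Y_iu_i)\,\Big|\,Y_1,\dots,Y_n\Big].
\]
By Lemma~\ref{lem:u}, $\|S_n\|_2\le C\sqrt n$, and
\begin{equation}\label{score}
\E[g(Y_1,\dots,Y_n)S_n]=\sum_{i\le n}\E[\dot Y_i\,\partial_ig]=A(g)^T,\qquad g\in\C.
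\end{equation}
Thus $S_n$ is the score, and $\I_n=n^{-1}\E S_nS_n^T$ is the Fisher information per observation.

\begin{Proposition}\label{prop:info}
For every $H$, the matrices $\I_n$ converge to a positive definite matrix $\I=\I(H)$. For every $K>1/\alpha$,
\begin{equation}\label{varform}
v^T\I v=\sup_{g\in\C_K}\{2A(g)v-\Sigma(g)\}.
\end{equation}
For every $\eps>0$, there is $g\in\C_K^3$ such that
\begin{equation}\label{approx}
\limsup_{n\to\infty}\frac1{\sqrt n}\Big\|S_n-\sum_{i\le n}g_i\Big\|_2\le\eps,\qquad|A(g)-\I|+|\Sigma(g)-\I|\le\eps.
\end{equation}
\end{Proposition}

\begin{proof}
Denote the supremum in \eqref{varform} by $Q(v)$. By Lemma~\ref{lem:ind}, $Q(v)>0$ for $v\ne0$. By \eqref{score}, for $g\in\C_K$,
\[
\frac1n\Big\|v\cdot S_n-\sum_{i\le n}g_i\Big\|_2^2=v^T\I_nv-2A(g)v+\Sigma(g)+o(1).
\]
Hence $\liminf v^T\I_nv\ge Q(v)$, and all claims will follow from $\limsup v^T\I_nv\le Q(v)$. To prove this, we use the score of a long block as a local statistic.

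Let $\mathcal H$ be the $L^2$ space of $(Z(t))_{t\in[0,1]}$, and $\mathcal H_L$ that of $(Z(i/L))_{i\le L}$. The projections $P_L$ on $\mathcal H_L$ converge strongly to the identity. Let $\Phi_L\in\mathcal H_L$ be the function $L^{-1/2}v\cdot S_L$, evaluated at the increments $L^H(Z(i/L)-Z((i-1)/L))$. Then $\|\Phi_L\|_2^2=v^T\I_Lv$ is bounded.

We claim that $\Phi_L\to0$ weakly. Test it against $\varphi(Z(t_1),\dots,Z(t_k))$ with $\varphi$ smooth and compactly supported. Moving the $t_j$ to the grid costs $o(1)$. After that, \eqref{score} bounds the inner product by $CL^{-1/2}\cdot L\cdot L^{-H}\to0$.

The map $a=(a_0,\dots,a_K)$ is bounded on $\mathcal H$, so $a\Phi_L\to0$. Let $\mathsf R$ be a linear right inverse of $a$ on its range. Then $aP_L\mathsf R$ tends to the identity of this range. Consequently,
\[
\Phi_L-P_L\mathsf R(aP_L\mathsf R)^{-1}a\Phi_L
\]
belongs to $\mathcal H_L\cap\ker a$ and is within $o(1)$ of $\Phi_L$. Functions from $\C$ are dense in $\mathcal H_L$, hence also in the closed subspace $\mathcal H_L\cap\ker a$ of finite codimension. Rescaling time multiplies each $a_k$ by a positive constant. We thus obtain $g^L\in\C_K$, a function of $L$ variables, whose rescaled version $\tilde\Phi_L$ satisfies $\|\tilde\Phi_L-\Phi_L\|_2\to0$.

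Fix $\eta>0$ and put $L'=\lceil(1+\eta)L\rceil$. Split $\sum_ig_i^L$ into residue classes modulo $L'$. Minkowski's inequality gives
\[
\Sigma(g^L)\le L'\sum_{j\in\mathbb Z}|\Cov(\tilde\Phi_L,T^{jL'/L}\tilde\Phi_L)|=L'\big(v^T\I_Lv+o(1)\big).
\]
Indeed, each term with $j\ne0$ tends to zero by weak convergence and the compactness in Lemma~\ref{lem:mi}, and it is at most $C|j|^{-1-\alpha}$ by Lemma~\ref{lem:cov}. Also, $A(g^L)v=\sqrt L(v^T\I_Lv+o(1))$ by \eqref{score}. The choice $g=\sqrt L\,g^L/L'$ yields $Q(v)\ge(L/L')(v^T\I_Lv+o(1))$. Let $L\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Locality of the drift score}
The drift in \eqref{SDE} varies in time, so we also need the score of a shift which acts on only part of the sample. We show that later observations carry no additional information about it. The proof bounds the information that crosses a given time point, scale by scale.

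\begin{Proposition}\label{prop:loc}
For every $H$, there is a set $\mathcal N\subset\mathbb N$ of logarithmic density one such that, as $N\to\infty$ in $\mathcal N$,
\begin{equation}\label{loc}
\max_{n\le N}\frac1{\sqrt N}\Big\|\E\Big[\sum_{i\le n}\delta(u_i)\,\Big|\,Y_1,\dots,Y_N\Big]-S_n^{(3)}\Big\|_1\to0,
\end{equation}
where $S_n^{(3)}$ is the third component of $S_n$.
\end{Proposition}

\begin{proof}
Let $\beta_j$ be the maximum of the expression in \eqref{loc} over $2^j\le N<2^{j+1}$. This sequence is bounded by \eqref{bessel}. It suffices to prove that its Ces\`aro means tend to zero, for then $\beta_j\to0$ along a set of density one. Translate time so that the first $n$ observations generate $\Y_n=\sigma(Y_{-n+1},\dots,Y_0)$. The remaining ones are measurable with respect to $\W_{-1}$, where
\[
\W_k=\X_{(2^k,\infty)}\quad(k\ge0),\qquad\W_{-1}=\sigma(Y_1)\vee\W_0.
\]

\emph{Step 1: a bound on average over scales.} The quantities $\iota_k(n)=\MI(\Y_n;\W_k\mid\W_{k+1})$ are non-decreasing in $n$.

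First, $\iota_{-1}$ is bounded. Let $\mathcal O$ be generated by $\xi$ outside $[0,1]$. Lemma~\ref{lem:u} gives $\E[\varphi'(Y_1)\mid\mathcal O]=\E[\varphi(Y_1)\delta(u_1)\mid\mathcal O]$. Hence $Y_1$ has a conditional density bounded by $\E[|\delta(u_1)|\mid\mathcal O]$. Comparison with the standard normal density yields
\[
\iota_{-1}(n)\le\MI(Y_1;\mathcal O)\le\log\E|\delta(u_1)|+\tfrac12\log(2\pi\e).
\]
For $k\ge0$, scaling shows that $\iota_k(2^{k+m})$ is the conditional information $\MI(\,\cdot\,;\W_0\mid\W_1)$ of $Z$ sampled on $[-2^m,0]$ with mesh $2^{-k}$. As $k,m\to\infty$, it increases to
\[
c=\MI\big(\sigma(Z(t):t\le0);\W_0\mid\W_1\big),
\]
which is finite by Lemma~\ref{lem:mi}. Thus $c_m:=c-\lim_k\iota_k(2^{k+m})$ tends to zero.

Fix integers $p,m\ge1$ and put $b=2^{j-p}$. By the chain rule,
\[
d_j:=\MI(\Y_{2^{j+1}};\W_{-1}\mid\Y_b\vee\W_{j-p-m})=\sum_{k=-1}^{j-p-m-1}\big(\iota_k(2^{j+1})-\iota_k(2^{j-p})\big).
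\]
For fixed $k\ge0$, the sum over $j$ telescopes and is at most $(p+1)(c-\iota_k(2^{k+m}))$. The terms with $k=-1$ have a finite sum. Therefore
\begin{equation}\label{cesaro}
\limsup_{l\to\infty}\frac1l\sum_{p+m\le j\le l}d_j\le(p+1)c_m.
\end{equation}

\emph{Step 2: an approximate Markov property.} Let $2^j\le N<2^{j+1}$. Indices $n\le b$ contribute at most $C2^{-p/2}$ to $\beta_j$, so let $b<n\le N$. Put $r=2^{-p-m-1}$ and $\mathcal G=\X_{(rn,\infty)}$. For large $j$, we have $\W_{j-p-m}\subset\mathcal G\subset\W_{-1}$, and hence
\[
\MI(\Y_n;\W_{-1}\mid\Y_b\vee\mathcal G)\le d_j.
\]
The information between $(Z(t))_{t\in[-1,0]}$ and $\X_{(r,\infty)}$ is finite. Given $\eps>0$, all but $\eps$ of it is carried by finitely many indicators $\mathbf 1\{Z(t_l)\le z_l\}$ with $\PP(Z(t_l)=z_l)=0$. Let $M_n$ be the vector of the indicators $\mathbf 1\{n^{-H}Z(\lfloor nt_l\rfloor)\le z_l\}$, which is $\Y_n$-measurable.

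After rescaling, $M_n$ agrees with the original vector with probability tending to one. As it takes finitely many values, its mutual information converges as well. Hence $\MI(\Y_n;\mathcal G\mid M_n)\le2\eps$ for large $n$. Conditioning also on $\Y_b\subset\Y_n$ cannot increase this quantity. By the chain rule,
\begin{equation}\label{markov}
\MI(\Y_n;\W_{-1}\mid\Y_b\vee\sigma(M_n))\le2\eps+d_j.
\end{equation}

\emph{Step 3: passage to the score.} Let $|\Psi|\le1$ be a function of all $N$ observations. Define a function $\bar\Psi$ of the first $n$ by integrating out the others against their conditional law given $\Y_b$ and $M_n$. Put $t=\sqrt{2(2\eps+d_j)}$; we may assume $t\le1$. By \eqref{markov} and Pinsker's inequality,
\begin{equation}\label{pinsker}
\|\E[\Psi\mid\Y_n]-\bar\Psi\|_1\le t.
\end{equation}
Let $v$ have entries $N^{-1/2}$ for $-n<i\le-b$ and zero entries elsewhere, and put $\Delta=\sum_iv_i\delta(u_i)$. For $s\le1$, the shift $Y\mapsto Y+sv$ fixes the last $b$ of the first $n$ observations. It moves each $n^{-H}Z(\lfloor nt_l\rfloor)$ by at most $n^{1/2-H}$, so it changes $M_n$ with probability $o(1)$. Applying \eqref{pinsker} to $\Psi(\cdot+sv)$ gives
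\[
|\E\Psi(Y+sv)-\E\bar\Psi(Y+sv)|\le t+o(1).
\]
Now apply \eqref{ibp2} to $\Psi$ and to $\bar\Psi$, along this shift. We obtain
\[
|\E[(\Psi-\bar\Psi)\Delta]|\le Cs+(2t+o(1))/s.
\]
For $\bar\Delta=\E[\Delta\mid\Y_n]$, we have $\E[\bar\Psi\Delta]=\E[\bar\Psi\bar\Delta]$. Moreover, $|\E[(\Psi-\bar\Psi)\bar\Delta]|\le C\sqrt t$ by \eqref{pinsker} and the Cauchy--Schwarz inequality. With $s=\sqrt t$, it follows that $|\E[\Psi(\Delta-\bar\Delta)]|\le C\sqrt t+o(1)$, uniformly in $\Psi$, $n$ and $N$.

The $b$ terms omitted from $\Delta$ have norm at most $C2^{-p/2}$. Hence
\[
\beta_j\le C2^{-p/2}+C(\eps+d_j)^{1/4}+o(1),
\]
with $C$ independent of $p$, $m$ and $\eps$. Average over $j$, using Jensen's inequality and \eqref{cesaro}. Then let $\eps\to0$, $m\to\infty$ and $p\to\infty$, in this order.
\end{proof}

\section{SDEs driven by additive Hermite process}\label{sec:sde}

Equation \eqref{SDE} is solved pathwise. The solution depends continuously on $\lambda$ and on the noise, and it is $\gamma$-H\"older continuous for all $\gamma<H$. We use the coordinates
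\[
\vartheta_N(\theta)=(H,\tau,\mu)=\big(H,\ \log(\sigma N^{-H}),\ \lambda N^{H-1}/\sigma\big).
\]
For $h\in\R^3$, define $\theta_{N,h}$ by $\vartheta_N(\theta_{N,h})=\vartheta_N(\theta)+h/\sqrt N$. Its components are
\begin{equation}\label{local}
H+\frac{h_1}{\sqrt N},\qquad\sigma\exp\frac{h_2+h_1\log N}{\sqrt N},\qquad\e^{h_2/\sqrt N}\big(\lambda+\sigma h_3N^{1/2-H}\big).
\end{equation}
In particular, $\theta_{N,h}\to\theta$. Put $B(x)=\operatorname{diag}(1,1,f(x))$ and
\[
\Gamma=\int_0^1B(X(t))\,\I(H)\,B(X(t))\,dt.
\]
As $Z(1)$ has a density, $X$ is almost surely non-constant. Hence $\int_0^1f(X)^2dt>0$, and $\Gamma$ is positive definite. Below, $\zeta$ is a standard Gaussian vector independent of $X$.

\subsection{Estimating all parameters}

\begin{Theorem}\label{thm:est}
Let $q\ge2$.
\begin{enumerate}
\item[(a)] There is an estimator $\hat\theta_N$ such that, for every $\theta$ and $\eps>0$, almost surely,
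\[
|\hat H_N-H|+|\hat\sigma_N-\sigma|=o(N^{-1/2+\eps}),\qquad|\hat\lambda_N-\lambda|=o(N^{1/2-H+\eps}).
\]
\item[(b)] There is an estimator $\hat\theta_N$ such that, for every $\theta$ and every bounded sequence $h_N$, under $\theta_{N,h_N}$,
\[
\Big(X,\ \sqrt N\big(\vartheta_N(\hat\theta_N)-\vartheta_N(\theta)\big)-h_N\Big)\xrightarrow{\ d\ }(X,\Gamma^{-1/2}\zeta).
\]
In particular, with $L=\Gamma^{-1/2}\zeta$, under $\theta$,
\[
\Big(\sqrt N(\hat H_N-H),\ \frac{\sqrt N}{\log N}(\hat\sigma_N-\sigma),\ N^{H-1/2}(\hat\lambda_N-\lambda)\Big)\xrightarrow{\ d\ }(L_1,\sigma L_1,\sigma L_3).
\]
\end{enumerate}
If $H$ is known, or both $H$ and $\sigma$ are known, the first convergence in \textup{(b)} holds for the remaining coordinates, with the corresponding principal submatrix of $\Gamma$.
\end{Theorem}

Inverting $\Gamma$ by blocks gives \eqref{var}, with $\I_*=\I_{33}-1/(\I^{-1})_{33}$.

\begin{proof}
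\emph{Step 1: estimating functions.} Call a family $\mathbf g=(g^H)_{H\in(1/2,1)}$ in $\C^3$ \emph{admissible} if, locally in $H$:
\begin{itemize}
\item it is a combination of finitely many elements of $\C^3$ with smooth coefficients;
\item $g^H\in(\C_K^H)^3$ for a fixed $K>1/\alpha$, and $A(g^H)=\mathrm{Id}$ at the Hurst index $H$.
\end{itemize}
These conditions are preserved by smooth partitions of unity in $H$.

Given $H_0$, Lemma~\ref{lem:ind} provides polynomials dual to the functionals $a_k$ and $A$ at $H_0$. The matrix of these functionals on these polynomials is smooth and invertible near $H_0$. Hence any $g$ that satisfies the constraints at $H_0$ can be corrected, by combinations of the polynomials, to satisfy them near $H_0$. Consequently, admissible families of polynomials exist, and some admissible family passes through any such $g$.

The matrix $V_{\mathbf g}(H)=\Sigma(g^H)$ is continuous in $H$ by Lemma~\ref{lem:clt}, and $V_{\mathbf g}\ge\I^{-1}$ by \eqref{varform}. Normalizing the functions in \eqref{approx} shows that $\inf_{\mathbf g}\tr V_{\mathbf g}=\tr\I^{-1}$ at every $H$. By Lindel\"of's theorem, countably many families $\mathbf f_1,\mathbf f_2,\dots$ give the same infimum at every $H$. Glue the first $m$ of them by a partition of unity subordinate to the open sets
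\[
\Big\{\tr V_{\mathbf f_j}<\min_{l\le m}\tr V_{\mathbf f_l}+1/m\Big\},\qquad j\le m.
\]
Since $\tr\Sigma$ is convex, we obtain admissible families $\mathbf g_m$ with
\begin{equation}\label{Vm}
V_{\mathbf g_m}(H)\to\I(H)^{-1}\qquad\text{for every }H.
\end{equation}

\emph{Step 2: the estimator associated with $\mathbf g$.} Write $x_i=X(i/N)$, and take the pilot estimator
\[
\tilde H=\frac12\log_2\frac{\sum(x_{i+1}-x_{i-1})^2}{\sum(x_i-x_{i-1})^2},\qquad\tilde\tau=\frac12\log\frac1N\sum(x_i-x_{i-1})^2,\qquad\tilde\mu=0.
\]
Replace $\tilde H$ by $3/4$ if it is outside $(1/2,1)$. For $\vartheta=(H,\tau,\mu)$, put $y_i(\vartheta)=\e^{-\tau}(x_i-x_{i-1})-\mu f(x_{i-1})$ for $i\le N$, put $y_i=0$ for $i>N$, and define
\[
G_N(\vartheta)=\frac1N\sum_{i\le N}B(x_{i-1})\,V_{\mathbf g}(\tilde H)^{-1}\,g^H\big(y_i(\vartheta),y_{i+1}(\vartheta),\dots\big).
\]
Let $\hat\vartheta_N=\vartheta_N(\hat\theta_N)$ be the zero of $G_N$ nearest to the pilot estimator. If there is no unique nearest zero, take the pilot estimator itself.

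Let the true parameter be $\theta_N\to\theta$, put $\vartheta^*=\vartheta_N(\theta_N)$, and realize the noise as the process $Z_N$ of Lemma~\ref{lem:clt}. Then $(Z_N,X)$ converges in law, and $\|f(X)\|_{C^\gamma}$ is tight for $1/2<\gamma<H$. Uniformly in $i\le N$,
\[
y_i(\vartheta^*)-Y_i=\frac{\lambda_N}{\sigma_N}N^{H_N}\int_{(i-1)/N}^{i/N}\big(f(X(s))-f(x_{i-1})\big)ds=O_{\PP}(N^{H_N-1-\gamma})=o_{\PP}(N^{-1/2}).
\]
By Lemma~\ref{lem:cov}, averages of local statistics over blocks of length proportional to $N$ converge to their means. As $\mu^*\to0$, the pilot estimator is $\vartheta^*+o_{\PP}(1)$. Differentiating $\E g^H(Y^H)=0$ shows that $\E(\partial_Hg^H)(Y^H)$ is minus the first column of $A(g^H)$. Hence
\[
\nabla G_N(\vartheta^*)=-\Gamma_{\mathbf g}+o_{\PP}(1),\qquad\Gamma_{\mathbf g}=\int_0^1B(X)V_{\mathbf g}(H)^{-1}B(X)\,dt.
\]
The second derivatives of $G_N$ are $O_{\PP}(1)$ on a fixed ball around $\vartheta^*$. By Lemma~\ref{lem:clt} and \eqref{chain}, $(X,\sqrt NG_N(\vartheta^*))$ converges in law to $(X,\Gamma_{\mathbf g}^{1/2}\zeta)$.

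By the inverse function theorem, with probability arbitrarily close to one, $G_N$ has exactly one zero in a small fixed ball around $\vartheta^*$, at distance $O(|G_N(\vartheta^*)|)$. This zero is $\hat\vartheta_N$, and Taylor's formula gives
\begin{equation}\label{fixedg}
\big(X,\sqrt N(\hat\vartheta_N-\vartheta^*)\big)\xrightarrow{\ d\ }(X,\Gamma_{\mathbf g}^{-1/2}\zeta).
\end{equation}

\emph{Step 3: proof of \textup{(a)}.} Take a family of polynomials and a fixed $\theta$, and let $Y_i$ be the normalized increments of the driving path. The block sums above lie in a fixed finite sum of chaoses, so their $L^2$ bounds extend to every $L^p$. By the Borel--Cantelli lemma, averages over dyadic blocks converge almost surely, and both $\Xi_{N,0}$ and $N^{-1/2}\sum_{i\le N}g_i$ are $o(N^\eps)$ almost surely. Step 2 then gives $\hat\vartheta_N-\vartheta^*=o(N^{-1/2+\eps})$ almost surely, and \eqref{local} yields (a).

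\emph{Step 4: proof of \textup{(b)}.} Since \eqref{fixedg} holds along every convergent sequence of parameters, it holds uniformly on compact sets in the Prokhorov metric. Fix an exhaustion of the parameter space by compact sets. Let $m_N\to\infty$ so slowly that two quantities tend to zero on the $m_N$-th set: the Prokhorov distance in \eqref{fixedg} for $\mathbf g_{m_N}$, and the oscillation of $V_{\mathbf g_{m_N}}$ over distances at most $N^{-1/4}$. By \eqref{Vm}, $V_{\mathbf g_{m_N}}(H+O(N^{-1/2}))\to\I(H)^{-1}$ for every $H$. The estimator associated with $\mathbf g_{m_N}$ therefore satisfies (b).

If $H$, or $H$ and $\sigma$, are known, delete the corresponding unknowns and components of $G_N$. The proof is unchanged.
\end{proof}

\begin{Remark}[Singularity of laws]
By part (a), distinct values of $\theta$ induce mutually singular laws on $C[0,1]$ for every $q\ge2$. This answers the question on higher orders raised in \cite{CKM}.
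\end{Remark}

\subsection{Efficiency}
Fix $\theta$, and let $P_{N,h}$ be the law of the observations under $\theta_{N,h}$. Let $w\in\R^3$, and let $T_N$ be real functions of the observations, which may depend on $\theta$. We call $T_N$ \emph{regular for $w$} if, for each $h$, the pair $(X,T_N-w\cdot h)$ converges in law under $\theta_{N,h}$ to a limit $(X,L)$ that does not depend on $h$.

By \eqref{local}, the normalized error $N^{H-1/2}(\tilde\lambda_N-\lambda)/\sigma$ of a drift estimator corresponds to $w=(0,0,1)$. The errors $\sqrt N(\tilde H_N-H)$ and $\sqrt N(\tilde\sigma_N-\sigma)/(\sigma\log N)$ both correspond to $w=(1,0,0)$.

\begin{Theorem}\label{thm:low}
Let $q\ge2$ and $f\in C^2(\R)$. The following statements hold at every $\theta$.
\begin{enumerate}
\item[(a)] $\lim_{h\to0}\limsup_N\|P_{N,h}-P_{N,0}\|_{TV}=0$. Thus, by \eqref{local}, no estimator improves any of the three rates in Theorem~\ref{thm:est}\textup{(b)} locally uniformly.
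\item[(b)] If $T_N$ is regular for $w$, then $\E[L^2\mid X]\ge w^T\Gamma^{-1}w$ almost surely.
\item[(c)] Restrict $h$ to $h_1=0$, or to $h_1=h_2=0$, and let $\Gamma'$ be the corresponding principal submatrix of $\Gamma$. Then the model is locally asymptotically mixed normal along $\mathcal N$: there are statistics $\mathsf S_N'$ and $\Gamma_N'$ such that, under $P_{N,0}$ and as $N\to\infty$ in $\mathcal N$,
\[
\log\frac{dP_{N,h}}{dP_{N,0}}=h\cdot\mathsf S_N'-\tfrac12h^T\Gamma_N'h+o_{\PP}(1),\qquad(\mathsf S_N',\Gamma_N')\xrightarrow{\ d\ }(\Gamma'^{1/2}\zeta,\Gamma').
\]
Consequently, for arbitrary $T_N$ and every bounded, continuous, non-decreasing $\ell\ge0$,
\[
\lim_{c\to\infty}\limsup_{N\to\infty}\sup_{|h|\le c}\E_{N,h}\,\ell(|T_N-w\cdot h|)\ge\E\,\ell(|w\cdot\Gamma'^{-1/2}\zeta|).
\]
\end{enumerate}
The estimators of Theorem~\ref{thm:est}\textup{(b)} attain equality in \textup{(b)} and \textup{(c)}.
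\end{Theorem}

In the next two lemmas, we assume $f\in C_c^2(\R)$; non-degeneracy of $f$ is not needed there. The first one reduces the problem to the Euler model
\begin{equation}\label{euler}
x_i=x_{i-1}+\e^\tau\big(Y_i^H+\mu f(x_{i-1})\big),\qquad x_0=X_0,\quad(H,\tau,\mu)=\vartheta_N(\theta).
\end{equation}

\begin{Lemma}\label{lem:euler}
The total variation distance between the laws of $(X(i/N))_{i\le N}$ and $(x_i)_{i\le N}$ is at most $CN^{-1/2}$.
\end{Lemma}

\begin{proof}
Put $Z_i(t)=Z(i-1+t)-Z(i-1)$, and let $z$ solve
\[
z(t)=x+\frac\lambda N\int_0^tf(z(s))\,ds+\e^\tau Z_i(t),\qquad t\in[0,1].
\]
By scaling, the exact observations obey \eqref{euler} with $Y_i$ replaced by $Y_i+r_i(x_{i-1})$, where
\[
r_i(x)=\frac{\lambda}{N\e^\tau}\int_0^1\big(f(z(t))-f(x)\big)dt.
\]
Differentiate the equation for $z$, and use Gronwall's lemma and $N^{-1}\le C\e^\tau$. This shows that the suprema over $x$ of the norms of $r_i$, $\partial_xr_i$, $Dr_i$, $\partial_xDr_i$ and $D^2r_i$ are $O(1/N)$ in every $L^p$. It also gives the pathwise bounds
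\[
|\e^\tau\partial_xr_i|\le\frac CN,\qquad|D_{u_i}r_i(x)|\le\frac CN\sqrt{\nu_i},\qquad\text{where }\nu_i=\int_0^1|D_{u_i}Z_i(t)|^2dt.
\]
For $s\in[0,1]$, let $x^s$ obey \eqref{euler} with $Y_i+sr_i(x^s_{i-1})$ in place of $Y_i$. The discrete Gronwall lemma gives $\|x_i^s\|_{1,p}\le C$.

Let $\chi=\chi_0(N^{-3/2}\sum_i\nu_i)$, where $\chi_0$ is a smooth cutoff equal to one on $[0,1]$ and to zero on $[2,\infty)$. Then $\E(1-\chi)\le CN^{-1/2}$, and $|D_{u_i}r_i|\le1/2$ on the support of $\chi$ for large $N$. On that support, put
\[
U_s=\sum_ic_iu_i,\qquad c_i=\frac{r_i(x)}{1+sD_{u_i}r_i(x)}\Big|_{x=x_{i-1}^s}.
\]
Since $D_{u_j}r_i(x)=0$ for $j\ne i$, the sequences $\partial_sx_i^s$ and $D_{U_s}x_i^s$ satisfy the same recursion, and so they coincide. Thus $\partial_s\E[\chi\Psi(x^s)]=\E[\Psi(x^s)\delta(\chi U_s)]$ for $\Psi\in C_b^1$. Finally, $\|\chi c_i\|_{1,4}\le C/N$, so $\|\delta(\chi U_s)\|_2\le CN^{-1/2}$ by \eqref{bessel}.
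\end{proof}

In the Euler model, put
\[
U=\frac1{\sqrt N}\sum_{i\le N}\big(\partial_HY_i,\ Y_i+\mu f(x_{i-1}),\ f(x_{i-1})\big)^Tu_i,\qquad\mathsf S_N=\E[\delta(U)\mid x_1,\dots,x_N].
\]
Comparing recursions again gives $N^{-1/2}\nabla_\vartheta x_i=D_Ux_i$, so $\mathsf S_N$ is the normalized score. Gronwall's lemma yields
\begin{equation}\label{gronwall}
\|x_i\|_{2,p}\le C,\qquad\|x_i-x_j\|_{1,p}\le C(|i-j|/N)^H.
\end{equation}
Passing from $\theta$ to $\theta_{N,sh}$, $s\in[0,1]$, changes $\e^\tau(Y_1+\dots+Y_i)$ by $O(N^{1/2-H})$ in $\mathbb D^{1,p}$. Hence it changes $x_i$ by $o(1)$ in that norm, uniformly in $i$ and $s$. By Lemma~\ref{lem:u}, $U$ stays bounded in $\mathbb D^{2,2}$ and changes by $o(1)$ in $\mathbb D^{1,2}$. Write $\E_h$ for expectation under $\theta_{N,h}$. By \eqref{ibp2}, uniformly in $|\Psi|\le1$,
\begin{equation}\label{taylor}
\big|\E_h\Psi-\E_0\Psi-h\cdot\E_0[\Psi\mathsf S_N]\big|\le C|h|^2+o(1).
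\end{equation}

For $n\ge1$, let $[i]$ be the largest of the integers $\lfloor jN/n\rfloor$ that is smaller than $i$. For $g\in\C_K^3$, put
\[
\mathsf G_N=\frac1{\sqrt N}\sum_iB(x_{[i]})g_i,
\]
where the sum is over those $i$ for which $g_i$ depends only on $Y_1,\dots,Y_N$. Let $X^N$ be the polygonal interpolation of the observations.

\begin{Lemma}\label{lem:score}
For every $\eps>0$, there are $n\ge1/\eps^2$ and $g\in\C_K^3$, with $A(g)$ and $\Sigma(g)$ within $\eps$ of $\I$, such that
\[
\limsup_{N\in\mathcal N}\|\mathsf S_N-\mathsf G_N\|_1\le\eps.
\]
This holds locally uniformly in $(\sigma,\lambda)$ for fixed $H$. Consequently, $(X^N,\mathsf S_N)\to(X,\Gamma^{1/2}\zeta)$ in law along $\mathcal N$.
\end{Lemma}

\begin{proof}
Note that $x_1,\dots,x_N$ and $Y_1,\dots,Y_N$ generate the same $\sigma$-field, and that $\mu\to0$. The first two components are therefore covered by \eqref{approx} and \eqref{bessel}.

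In the third component of $U$, replace $f(x_{i-1})$ by $f(x_{[i]})$. By \eqref{bessel} and \eqref{gronwall}, this changes $\delta(U)$ by at most $Cn^{-H}$ in $L^2$. Since $D_{u_i}f(x_{[i]})=0$, we have $\delta(f(x_{[i]})u_i)=f(x_{[i]})\delta(u_i)$. The bounded factor $f(x_{[i]})$ can be taken out of the conditional expectation.

What remains, on each of the $n$ blocks, is a difference of two conditional expectations of the form \eqref{loc}. By Propositions~\ref{prop:loc} and \ref{prop:info}, it is approximated arbitrarily well by the sum of the third components of the $g_i$ over that block. Choose first $n$ and then $g$. The last claim follows from Lemma~\ref{lem:clt} and the pathwise convergence of the Euler scheme, on letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $f_R\in C_c^2$ agree with $f$ on $[-R-1,R+1]$. The solutions for $f$ and $f_R$ agree until they leave this interval. By Lemma~\ref{lem:euler}, the law $P_{N,h}$ is therefore within $\eta(R)+o(1)$ in total variation of the Euler model for $f_R$. Here $\eta(R)\to0$ as $R\to\infty$, and $\eta$ does not depend on $h$.

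(a) In the Euler model, \eqref{ibp1} bounds the distance by $C_R|h|$. Let $h\to0$ and then $R\to\infty$.

(b) Let $\Psi\ge0$ be bounded and continuous on $C[0,1]$, vanishing outside the ball of radius $R$. Let $\varphi\in C_b^\infty(\R)$. If the solutions for $f$ and $f_R$ differ, both reach the level $R+1$ in absolute value. By tightness, $\Psi(X^N)$ then vanishes for both, except on an event of probability $o(1)$. Hence regularity gives, also in the Euler model for $f_R$,
\[
\E_h[\Psi(X^N)\varphi(T_N)]\to\E[\Psi(X)\varphi(L+w\cdot h)].
\]
Insert this in \eqref{taylor} with $h=tv$, divide by $t$, and let $t\to0$. We get
\[
\E_0[\Psi(X^N)\varphi(T_N)\,v\cdot\mathsf S_N]\to(w\cdot v)\,\E[\Psi(X)\varphi'(L)].
\]
The sequence $\mathsf S_N$ is bounded in $L^2$. Pass to a joint limit of $(X^N,\varphi(T_N),\mathsf S_N)$ along a subsequence of $\mathcal N$, and apply $2ab\le a^2+b^2$ to the limit. By Lemma~\ref{lem:score},
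\[
2(w\cdot v)\,\E[\Psi(X)\varphi'(L)]\le\E[\Psi(X)\varphi(L)^2]+\E[\Psi(X)\,v^T\Gamma v].
\]
As $R$ and $\Psi$ are arbitrary, the same inequality holds conditionally on $X$, without $\Psi$. Let $\varphi$ tend to the identity, with $\varphi(0)=0$ and $0\le\varphi'\uparrow1$. Then, almost surely, $2w\cdot v-v^T\Gamma v\le\E[L^2\mid X]$ for all rational $v$. Taking the supremum over $v$ proves (b).

(c) We first work in the Euler model for $f_R$. Let $h_1=0$, and let $P_s$ be the law under $\theta_{N,sh}$, $s\in[0,1]$. Write $\mathsf S_N^s$ and $\mathsf G_N^s$ for the statistics of Lemma~\ref{lem:score} at that parameter, regarded as functions of the observations. All these parameters have the same $H$, so $\mathcal N$, $n$ and $g$ can be chosen independently of $s$. Put
\[
\Gamma_N=\frac1N\sum_{i\le N}B(x_{i-1})\,\I\,B(x_{i-1}),
\]
which is bounded. Under $P_s$, the residuals that enter $\mathsf G_N^0$ are
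\[
Y_i+sN^{-1/2}\big(h_2Y_i+h_3f(x_{i-1})\big)+o(N^{-1/2})(1+|Y_i|).
\]
Taylor's formula and the law of large numbers give, in $L^1(P_s)$ and uniformly in $s$,
\[
\mathsf G_N^0=\mathsf G_N^s+\frac sN\sum_iB(x_{[i]})A(g)B(x_{i-1})h+o(1).
\]
By Lemma~\ref{lem:score} and \eqref{gronwall}, for large $N\in\mathcal N$,
\[
\|\mathsf S_N^s-\mathsf G_N^0+s\Gamma_Nh\|_{L^1(P_s)}\le C\eps.
\]
Put $\Theta_s=sh\cdot\mathsf G_N^0-\frac12s^2h^T\Gamma_Nh$. Let $|\Psi|\le1$ vanish outside the event $E=\{|\mathsf G_N^0|\le r\}$. By \eqref{ibp1},
\[
\Big|\frac d{ds}\int\Psi\e^{-\Theta_s}dP_s\Big|=\Big|\int\Psi\e^{-\Theta_s}\,h\cdot(\mathsf S_N^s-\mathsf G_N^0+s\Gamma_Nh)\,dP_s\Big|\le C_r\eps.
\]
Hence $\int_E|\e^{-\Theta_1}dP_1/dP_0-1|\,dP_0\le C_r\eps$, while $P_0(E^c)\le C/r$. Letting $\eps\to0$ and then $r\to\infty$, we obtain
\[
\log\frac{dP_1}{dP_0}=h\cdot\mathsf S_N-\tfrac12h^T\Gamma_Nh+o_{\PP}(1).
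\]

Likelihood ratios are stable in probability under perturbations that are small in total variation. The expansion thus holds in the original model, up to an error that is small in probability for large $R$. There, let $\Gamma_N'$ be the relevant submatrix of $\Gamma_N$, computed with $f$. Define $\mathsf S_N'$ by requiring the expansion in (c) to be exact when $h$ is a coordinate vector. These statistics do not depend on $R$. Letting $R\to\infty$ proves local asymptotic mixed normality.

The risk bound is the local asymptotic minimax theorem for such models \cite{Jeg,LY}. It states that, if the expansion in (c) holds with $\Gamma'$ almost surely positive definite, the displayed inequality holds with $\liminf$ along the sequence in question. The $\limsup$ over all $N$ is at least as large.

Equality for the estimators of Theorem~\ref{thm:est}(b) follows from their convergence along all bounded sequences $h_N$.
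\end{proof}

\begin{Remark}\label{rem:open}
We do not prove local asymptotic mixed normality in the direction of $H$. For unknown $H$, the rates are optimal among all estimators, but the constant is shown to be optimal only among regular ones. For known $H$, we do not know whether $\mathcal N$ can be replaced by $\mathbb N$ in the likelihood expansion. All the other assertions of Theorems~\ref{thm:est} and \ref{thm:low} concern the full sequence of sample sizes. Finally, $\I$ is given by the variational formula \eqref{varform}, not in closed form, and the efficient estimator relies on a diagonal argument. The estimators associated with a fixed admissible family have the optimal rates, and by \eqref{Vm} their covariances come arbitrarily close to the bound.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{AT} A. Ayache and C. A. Tudor. Asymptotic normality for a modified quadratic variation of the Hermite process. arXiv:2304.10947.
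\bibitem{BF} A. Brouste and M. Fukasawa. Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. \emph{Ann. Statist.} 46 (2018), 2045--2061.
\bibitem{Car} E. A. Carlen. Superadditivity of Fisher's information and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 101 (1991), 194--211.
\bibitem{CTV} A. Chronopoulou, C. A. Tudor and F. Viens. Self-similarity parameter estimation and reproduction property for non-Gaussian Hermite processes. arXiv:0807.1208.
\bibitem{CK} P. \v Coupek and P. K\v r\'i\v z. Inference for SDEs driven by Hermite processes. arXiv:2506.16916.
\bibitem{CKM} P. \v Coupek, P. K\v r\'i\v z and B. Maslowski. Parameter estimation and singularity of laws on the path space for SDEs driven by Rosenblatt processes. arXiv:2403.12610.
\bibitem{DU} L. Decreusefond and A. S. \"Ust\"unel. Stochastic analysis of the fractional Brownian motion. \emph{Potential Anal.} 10 (1999), 177--214.
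\bibitem{DM} R. L. Dobrushin and P. Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.
\bibitem{Gob} E. Gobet. Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. \emph{Bernoulli} 7 (2001), 899--912.
\bibitem{Gray} R. M. Gray. \emph{Entropy and Information Theory}. 2nd ed., Springer, 2011.
\bibitem{Jeg} P. Jeganathan. Some asymptotic properties of risk functions when the limit of the experiment is mixed normal. \emph{Sankhy\=a Ser. A} 45 (1983), 66--87.
\bibitem{LY} L. Le Cam and G. L. Yang. \emph{Asymptotics in Statistics: Some Basic Concepts}. 2nd ed., Springer, 2000.
\bibitem{LNNT} L. Loosveldt, Y. Nachit, I. Nourdin and C. A. Tudor. Malliavin smoothness of the Rosenblatt process. arXiv:2511.10299.
\bibitem{LT} L. Loosveldt and C. A. Tudor. Modified wavelet variation for the Hermite processes. arXiv:2403.05140.
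\bibitem{Mol} E. Moldavskaya. Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals. arXiv:2609.13320.
\bibitem{NT} I. Nourdin and T. T. D. Tran. Statistical inference for Vasicek-type model driven by Hermite processes. arXiv:1712.05915.
\bibitem{Nua} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. 2nd ed., Springer, 2006.
\bibitem{SKM} S. G. Samko, A. A. Kilbas and O. I. Marichev. \emph{Fractional Integrals and Derivatives}. Gordon and Breach, 1993.
\bibitem{Taq} M. S. Taqqu. Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 53--83.
\bibitem{TV} C. A. Tudor and F. Viens. Variations and estimators for self-similarity parameters via Malliavin calculus. \emph{Ann. Probab.} 37 (2009), 2093--2134.
\end{thebibliography}

\end{document}
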